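\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Symp}{\mathrm{Symp}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\vol}{\mathrm{vol}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{prob}{Problem}[section]
\newtheorem{exm}{Example}[section]
\numberwithin{equation}{section}

\begin{document}
\title[Obstructions to Hamiltonian Carleman approximation]{Obstructions to Hamiltonian Carleman approximation and to the density property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a closed symplectic surface $M$ of genus $g\geq 2$ and an arbitrary Stein complexification of $M$, we prove that at most $84(g-1)$ holomorphic symplectic automorphisms leave $M$ invariant. Thus the sphere and the torus are the only closed surfaces with a Stein complexification in which Hamiltonian Carleman approximation holds. We also obtain an obstruction in all dimensions, and we show that a Stein surface with the density property or the volume density property has a negative semidefinite intersection form. The main tool is a nonconstant invariant plurisubharmonic function, which we construct on every Stein manifold with a holomorphic volume form of finite mass.
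\end{abstract}
\maketitle

\section{Introduction}

Let $(M,\omega_0)$ be a real symplectic manifold. Following Deng and Wold \cite{DW}, a \emph{complexification} of $M$ consists of a holomorphic symplectic manifold $(X,\omega)$ with $\dim_\C X=\dim_\R M$, an antiholomorphic involution $\tau$ with $\tau^*\omega=\bar\omega$, and a proper embedding of $M$ in the fixed point set of $\tau$ with $\omega|_M=\omega_0$. We write $\Symp(X,M)$ for the group of holomorphic symplectic automorphisms of $X$ that map $M$ onto itself. All manifolds are connected.

Answering a question of Sibony, Deng and Wold proved that Hamiltonian diffeomorphisms of $\R^{2n}$ are Carleman limits of elements of $\Symp(\C^{2n},\R^{2n})$. They did the same for a large class of coadjoint orbits. In terms of the quantization program of Gukov and Witten \cite{GW}, they interpreted this as saying that complexification breaks no symmetry. This leads to the general question.

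\begin{prob}\label{prob}
Does every symplectic manifold $M$ have a Stein complexification $X$ such that each Hamiltonian diffeomorphism of $M$ is a Carleman limit of elements of $\Symp(X,M)$?
\end{prob}

For closed $M$, Carleman approximation means approximation in every $C^r$-norm. The answer is also positive for tori \cite{BT}, for Calogero--Moser spaces \cite{H}, and for many cotangent bundles \cite{HK}. A general sufficient condition is given in \cite{DHKW}. As far as we know, no manifold has been shown to have a negative answer. We settle the problem for closed surfaces. In genus at least two the Hamiltonian symmetry is broken completely, whichever Stein complexification one chooses.

\begin{thm}\label{thm:main}
Let $(M,\omega_0)$ be a closed symplectic surface of genus $g\geq2$, and let $X$ be a Stein complexification of $M$. Then $\Symp(X,M)$ is a finite group of order at most $84(g-1)$, and it acts faithfully on $H_1(M;\Z)$. In particular, no Hamiltonian diffeomorphism other than the identity is a uniform limit of elements of $\Symp(X,M)$.
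\end{thm}

So a closed surface has a complexification as in Problem \ref{prob} if and only if it is a sphere or a torus. The bound in the theorem is attained for Hurwitz surfaces, and finiteness fails without the Stein condition (see Section \ref{sec:ex}).

In arbitrary dimension we have the following obstruction. It applies, for instance, when $M$ is a product of surfaces of genus at least two or a compact ball quotient, and $X$ retracts onto $M$.

\begin{thm}\label{thm:higher}
Let $(M,\omega_0)$ be a closed symplectic manifold, and let $X$ be a Stein complexification such that $\pi_1(M)\to\pi_1(X)$ is injective. If every Hamiltonian diffeomorphism of $M$ is a $C^1$-limit of elements of $\Symp(X,M)$, then the simplicial volume of $M$ is zero.
\end{thm}

The closest earlier restrictions are algebraic. By Comessatti's theorem \cite{Co}, an orientable component of a real rational surface is a sphere or a torus. Kulkarni \cite{Ku} and Totaro \cite{To} restricted the topology of manifolds that are homotopy equivalent to an affine complexification. For affine $X$, the finiteness in Theorem \ref{thm:main} can be deduced from the Hodge index theorem on a compactification and the theory of varieties of log general type \cite{Sa}. For bounded Grauert tubes it follows from hyperbolicity. A general Stein manifold has no compactification and need not be hyperbolic. Our substitute is the next result.

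\begin{thm}\label{thm:psh}
Let $X$ be a Stein manifold of dimension $n\geq 1$, and let $\Omega$ be a nowhere vanishing holomorphic $n$-form such that the measure $\mu=i^{n^2}\Omega\wedge\bar\Omega$ is finite. Then there is a nonconstant plurisubharmonic function on $X$ which is invariant under all holomorphic automorphisms preserving $\mu$.
\end{thm}

This also gives a topological obstruction to the density properties of Anders\'en--Lempert theory, for which we refer to the survey \cite{FK}. A \emph{saddle} of an automorphism of a complex surface is a periodic point with one eigenvalue inside the unit circle and one outside it.

\begin{thm}\label{thm:dp}
Let $X$ be a Stein surface with a class $a\in H_2(X;\R)$ such that $a\cdot a>0$. Then $X$ does not have the density property. If $\omega$ is a holomorphic symplectic form on $X$, then no automorphism of $(X,\omega)$ has a saddle, and $(X,\omega)$ has neither the volume density property nor the Hamiltonian density property.
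\end{thm}

We do not know whether the hypothesis on $\pi_1$ in Theorem \ref{thm:higher} can be removed, or whether approximation in genus at least two is possible in some non-Stein complexification.

In Section \ref{sec:prelim} we produce square integrable forms from the intersection form, and we prove two estimates for K\"ahler--Einstein metrics. In Section \ref{sec:main} we first prove Theorem \ref{thm:psh} and use it to exclude families of invariant copies of $\C^*$. We then show that saddles and nontrivial unipotent fixed points create such families. Theorem \ref{thm:main} follows by the Lefschetz formula. Section \ref{sec:ex} contains examples.

\section{Preliminaries on complexifications and K\"ahler--Einstein metrics}\label{sec:prelim}

\subsection{Complexifications and square integrable forms}
Let $X$ be a complexification of a closed manifold $M$. Then $M$ is a component of the fixed point set of $\tau$, so it is real analytic and totally real. By the identity theorem, an automorphism preserving $M$ commutes with $\tau$ and is determined by its restriction to $M$.

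Let $M$ be an oriented surface of genus $g$. The complex structure $J$ identifies $TM$ with the normal bundle, and a frame $(e_1,e_2,Je_1,Je_2)$ is negatively oriented in $X$. Hence
\begin{equation}\label{eq:self}
[M]\cdot[M]=2g-2.
\end{equation}

For a complex surface $X$, let $\cH(X)$ be the Hilbert space of holomorphic $2$-forms $\Omega$ with $\int_X\Omega\wedge\bar\Omega<\infty$. Holomorphic automorphisms act unitarily on it. The next lemma is the $L^2$ version of the classical Hodge index argument.

\begin{lem}\label{lem:hodge}
Let $X$ be a Stein surface, and let $a\in H_2(X;\R)$ satisfy $a\cdot a>0$. Then there is a nonzero $\Omega_a\in\cH(X)$ which is invariant under all holomorphic automorphisms fixing $a$.
\end{lem}

\begin{proof}
A proper embedding in $\C^N$ gives $X$ a complete K\"ahler metric of infinite volume. Let $\alpha$ be a closed real $2$-form with compact support which is Poincar\'e dual to $a$. Let $h$ be its $L^2$-projection onto the orthogonal complement of the forms $d\beta$ with $\beta$ compactly supported. Then $h=\lim(\alpha+d\beta_j)$ in $L^2$. So $h$ is closed and coclosed, and $\int h\wedge h=a\cdot a$ by Stokes' theorem.

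Write $h=\Omega+h^{1,1}+\bar\Omega$ according to type. By the K\"ahler identities, $\Omega$ and the trace of $h^{1,1}$ are harmonic. On a complete manifold $L^2$ harmonic forms are closed. Thus $\Omega\in\cH(X)$, and the trace of $h^{1,1}$ is a constant, which is zero because the volume is infinite. Hence $h^{1,1}$ is anti-self-dual, and
$$
0<\int h\wedge h\leq 2\int\Omega\wedge\bar\Omega=2\int h\wedge\Omega=2\int\alpha\wedge\Omega .
$$
So $\Theta\mapsto\int_a\Theta=\int\alpha\wedge\Theta$ is a nonzero continuous functional on $\cH(X)$. It is invariant under the automorphisms fixing $a$, and we let $\Omega_a$ be the vector representing it.
\end{proof}

\subsection{K\"ahler--Einstein metrics}\label{sub:ke}
We use the following theorem of Cheng and Yau \cite{CY}; for this generality see \cite[Theorem 3.1]{vC}. The last assertion is Yau's Schwarz lemma for volume forms \cite{MY}.

\begin{thm}\label{thm:cy}
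A relatively compact, smoothly bounded, strictly pseudoconvex domain $D$ in a Stein manifold of dimension $n$ carries a unique complete K\"ahler form $\kappa_D$ with $\mathrm{Ric}(\kappa_D)=-\kappa_D$. If $F:D\to D'$ is a holomorphic map between two such domains of dimension $n$, then $F^*\kappa_{D'}^n\leq\kappa_D^n$.
\end{thm}

Let $X$ be a Stein manifold with a nowhere vanishing holomorphic $n$-form $\Omega$, and put $\mu=i^{n^2}\Omega\wedge\bar\Omega$. Exhaust $X$ by domains $D_1\Subset D_2\Subset\cdots$ as in the theorem. Put $\kappa_k=\kappa_{D_k}$ and $u_k=\log(\kappa_k^n/\mu)$. The Einstein equation becomes
\begin{equation}\label{eq:ke}
\kappa_k=i\partial\bar\partial u_k,\qquad \kappa_k^n=e^{u_k}\mu .
\end{equation}
In the next lemma, norms, balls and volumes refer to $\kappa_k$.

\begin{lem}\label{lem:ke}
Assume that $\mu(X)=1$. Then
\begin{itemize}
\item[(1)] $\int_{D_k}|\partial u_k|^2\,d\mu\leq n$;
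\item[(2)] there is an $r>0$, depending only on $n$, such that $\mu(B_r(x))\leq 1/2$ for all $k$ and all $x\in D_k$.
\end{itemize}
\end{lem}

\begin{proof}
Write $u=u_k$ and $\Delta=\mathrm{tr}_{\kappa_k}i\partial\bar\partial$. Then $\Delta u=n$ and $\mu=e^{-u}\kappa_k^n$.

(1) For a compactly supported function $0\leq\chi\leq1$, integration by parts gives
$$
\int\chi^2|\partial u|^2d\mu=n\int\chi^2d\mu+2\,\mathrm{Re}\int\chi\langle\partial\chi,\partial u\rangle d\mu
\leq n+2\sup|\partial\chi|\Big(\int\chi^2|\partial u|^2d\mu\Big)^{1/2}.
$$
By completeness we may let $\chi\to1$ with $\sup|\partial\chi|\to0$.

(2) All constants below depend only on $n$. The function $f=e^{-u}$ satisfies $\Delta f\geq-nf$. Hence $f(y)e^{Ct}$ is subharmonic on the Riemannian product $D_k\times\R$ for a suitable $C$.

We apply the mean value inequality of Li and Schoen \cite[Theorem 2.1]{LS}. It says that on a complete noncompact manifold, the value of a nonnegative subharmonic function at a point is at most a constant times its average over the unit ball about that point. The constant depends only on the dimension and a lower Ricci bound. Since $\mu(X)=1$, we get $f(y)\leq C/\vol\, B_{1/2}(y)$. Therefore, for $r\leq1/4$,
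$$
\mu(B_r(x))\leq C\,\frac{\vol\, B_r(x)}{\vol\, B_{1/4}(x)}.
$$

As $D_k$ is complete and noncompact, for each $s\leq1$ there is a point $y$ at distance $2s$ from $x$. The Bishop--Gromov inequality gives $\vol\, B_s(y)\geq c\,\vol\, B_{3s}(y)\geq c\,\vol\, B_s(x)$. The balls $B_s(x)$ and $B_s(y)$ are disjoint, so $\vol\, B_{3s}(x)\geq(1+c)\vol\, B_s(x)$. By iteration, the quotient above tends to $0$ with $r$, uniformly in $k$ and $x$.
\end{proof}

\section{Invariant plurisubharmonic functions and symmetry breaking}\label{sec:main}

\subsection{Proof of Theorem \ref{thm:psh}}
Normalize $\mu(X)=1$ and fix a Hermitian metric on $X$. For a domain $D\subset X$, let $\cP(D)$ be the set of plurisubharmonic functions $u\not\equiv-\infty$ on $D$ such that
\begin{equation}\label{eq:P}
\Big|\int\xi(u)\,d\mu\Big|^2\leq n\int\sum_{j,l}u_{j\bar l}\,\xi_j\bar\xi_l\,d\mu
\end{equation}
for every smooth $(1,0)$-vector field $\xi$ with compact support in $D$. Derivatives are taken in the sense of distributions. This condition is preserved by addition of constants and by $L^1_{loc}$-limits, and $\cP(X)$ is invariant under automorphisms preserving $\mu$. By \eqref{eq:ke}, Lemma \ref{lem:ke}(1) and the Cauchy--Schwarz inequality, $u_k\in\cP(D_k)$.

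\medskip
{\bf Step 1:} \emph{The integrals $\int_{D_k}|\nabla u|\,d\mu$ are bounded uniformly for $u\in\cP(D_{k+1})$.}

Work in a holomorphic chart in $D_{k+1}$ in which $\mu$ is Lebesgue measure. Let $\chi$ be a real cutoff function there, and put $I_j=\int\chi^2u_{j\bar j}\,d\mu$. Then $I_j=-\int\xi(u)\,d\mu$ for $\xi=2\chi\chi_{\bar j}\,\partial/\partial z_j$. So \eqref{eq:P} gives $I_j^2\leq4n\sup|\chi_{\bar j}|^2I_j$, which bounds $I_j$. If $|\varphi|\leq1$ and $\varphi$ is supported in $\{\chi=1\}$, then \eqref{eq:P} also gives $|\int\varphi u_j\,d\mu|^2\leq nI_j$. This proves the claim.

By the Poincar\'e inequality and Rellich's theorem, the functions in $\cP(D_{k+1})$ form, modulo constants, a relatively compact subset of $L^1(D_k)$.

\medskip
{\bf Step 2:} \emph{The set $\cP(X)$ contains a nonconstant function.}

Let $c_k$ be the mean of $u_k$ over $D_1$. By Step 1, after passing to a subsequence, $u_k-c_k$ converges in $L^1_{loc}$ to some $v\in\cP(X)$. Suppose that $v$ is constant. Then the positive forms $\kappa_k$ tend to $0$ weakly, hence in $L^1_{loc}$.

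Let $d_k$ be the distance defined by $\kappa_k$. In a coordinate ball $B\Subset X$, let $\lambda_k^2$ be the largest eigenvalue of $\kappa_k$. Estimating $d_k$ by the length of straight segments, we get
$$
\int_B\int_Bd_k(x,y)\,dx\,dy\leq C\int_0^1\!\!\int_B\int_B\lambda_k\big((1-t)x+ty\big)\,dx\,dy\,dt\leq C'\int_B\lambda_k\longrightarrow0 .
$$
For the second inequality, change variables in $x$ when $t\leq1/2$ and in $y$ otherwise.

By the triangle inequality along a chain of overlapping balls, $d_k\to0$ in $L^1(B\times B')$ for any two such balls. Hence $(\mu\times\mu)\{d_k<r\}\to1$ for each $r>0$. This contradicts Lemma \ref{lem:ke}(2).

\medskip
{\bf Step 3:} \emph{An invariant envelope.}

Let $\cP_0=\{u\in\cP(X):\mu\{u>0\}\leq1/2\}$. If $\mu(D_k)>3/4$, each $u\in\cP_0$ is nonpositive on a subset of $D_k$ of measure at least $1/4$. By Step 1 and the sub-mean value inequality, $\cP_0$ is therefore locally uniformly bounded above. The upper semicontinuous regularization $u^*$ of $\sup\cP_0$ is plurisubharmonic, and it is invariant under all automorphisms preserving $\mu$.

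The function $v$ of Step 2 does not attain its supremum, so $v-t\in\cP_0$ for some $t<\sup v$. Thus $u^*$ is positive somewhere. Suppose that $u^*\equiv c>0$. Since $u^*=\sup\cP_0$ almost everywhere, there are $v_j\in\cP_0$ and a point $x$ with $v_j(x)\to c$. As $v_j\leq c$, a subsequence converges in $L^1_{loc}$ to a plurisubharmonic function which attains its maximum $c$ at $x$, and so is constant. Then $\mu\{v_j>0\}\to1$ along this subsequence, a contradiction. So $u^*$ is nonconstant. \qed

\begin{cor}\label{cor:open}
Let $X$ and $\mu$ be as in Theorem \ref{thm:psh}, and let $\Gamma$ be a group of holomorphic automorphisms preserving $\mu$. Then every nonempty connected $\Gamma$-invariant open set $N\subset X$ carries a nonconstant $\Gamma$-invariant plurisubharmonic function.
\end{cor}

\begin{proof}
Intersect all $\Gamma$-invariant Stein open subsets of $X$ containing $N$, and let $W$ be the component of the interior which contains $N$. Then $W$ is invariant and locally pseudoconvex, hence Stein by the Docquier--Grauert theorem. Theorem \ref{thm:psh} gives a nonconstant invariant plurisubharmonic function $u$ on $W$.

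Suppose that $u\equiv t$ on $N$. For $\epsilon>0$ the set $\{u<t+\epsilon\}$ is an invariant Stein open set containing $N$, so it equals $W$. Thus $u$ attains its maximum, a contradiction.
\end{proof}

\subsection{Families of invariant cylinders}
The next two lemmas and Propositions \ref{prop:saddle} and \ref{prop:unip} use the following assumption, which passes to iterates of $\gamma$.
\begin{itemize}
\item[(A)] $(X,\omega)$ is a Stein surface with a holomorphic symplectic form, $\gamma$ is an automorphism of $(X,\omega)$, and $\gamma^*$ has an eigenvector $\Omega\in\cH(X)$.
\end{itemize}
The eigenvalue has modulus one, so $\gamma$ preserves the finite measure $\mu=\Omega\wedge\bar\Omega$. Below, $\D$ denotes a disc in $\C$ which we shrink when needed. Note that $\omega$ vanishes on a real $2$-plane exactly when the plane is a complex line.

\begin{lem}\label{lem:family}
Assume (A). There is no $C^1$ local diffeomorphism $\Phi:\R\times S^1\times\D\to X$ such that $\Phi(s+1,\theta,c)=\gamma(\Phi(s,\theta,c))$ and such that each map $\Phi_c=\Phi(\cdot,\cdot,c)$ satisfies $\Phi_c^*\omega=0$.
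\end{lem}

\begin{proof}
Suppose that $\Phi$ exists. Each $\Phi_c$ is a holomorphic immersion for a complex structure on $\R\times S^1$ which is invariant under $s\mapsto s+1$. The quotient is an elliptic curve. After uniformization we may regard $\Phi_c$ as a holomorphic immersion of $\C^*$ with
\begin{equation}\label{eq:cyl}
\Phi_c(\lambda_cz)=\gamma(\Phi_c(z)),\qquad|\lambda_c|\neq1 .
\end{equation}
The complex structures depend continuously on $c$, and so do the normalized uniformizations.

A $\gamma$-invariant plurisubharmonic function is constant along each $\Phi_c$, because it descends to a compact curve. This applies to $|\Omega/\omega|$. So after replacing $\D$ by a smaller disc and $X$ by $X\setminus\{\Omega=0\}$, we may assume that $\Omega$ has no zeros.

\emph{Case 1: some $\Phi_{c_1}$ and $\Phi_{c_2}$ have a transverse intersection.} We allow $c_1=c_2$. Then $\Phi_c$ meets $\Phi_{c'}$ for all $c$ and $c'$ in small discs about $c_1$ and $c_2$. The union of these curves is a connected invariant open set on which every invariant plurisubharmonic function is constant. This contradicts Corollary \ref{cor:open}.

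\emph{Case 2: the curves are tangent wherever they meet.} Then the local transition maps $\Phi^{-1}\circ\Phi$ preserve the tangent planes of the sets $\{c=\mathrm{const}\}$. So the curves define a $\gamma$-invariant foliation of the image $N$ of $\Phi$ by Riemann surfaces.

The leaf $L$ containing $\Phi_c(\C^*)$ is $\gamma$-invariant and not hyperbolic. It is noncompact since $X$ is Stein. Identify $L$ with $\C$ or $\C^*$. Then $\gamma^2|_L$ is an affine map $\zeta\mapsto A\zeta+B$. Comparing Laurent coefficients in \eqref{eq:cyl}, iterated twice, gives $\Phi_c(z)=a_0+a_lz^l$ for a single $l\neq0$, and $A=\lambda_c^{2l}\neq1$. So $a_0$ is the unique fixed point of the affine map. The circles $|z|=\mathrm{const}$ therefore go to the circles about $a_0$, which do not depend on $c$.

Let $\rho$ be a smooth strictly plurisubharmonic function on $X$. By what we have just seen,
$$
F(\Phi_c(z))=\frac1{2\pi}\int_0^{2\pi}\rho\big(\Phi_c(e^{it}z)\big)\,dt
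$$
is a well defined continuous function on $N$. It is strictly convex in $\log|z|$. Hence $G=F\circ\gamma-F$ satisfies $G\circ\gamma>G$ everywhere on $N$. But $\int_N\arctan(G\circ\gamma)\,d\mu=\int_N\arctan G\,d\mu$, since $\mu$ is finite and invariant. This is a contradiction.
\end{proof}

We now show that such families can be detected in a scaling limit. Let $U$ be a domain in $\C^2$ or in $(\C/\Z)\times\C$, with the form $dx\wedge dy$. For $P\in\mathcal O(U)$ put $V_P=P_y\partial_x-P_x\partial_y$, and let $\phi_t$ be the flow of $V_P$. A \emph{closed transversal} for $P$ is a smooth loop $\ell:S^1\to U$ along which $V_P\neq0$, and such that
$$
\ell'(\theta)=b(\theta)V_P(\ell(\theta))\quad\text{with } b(\theta)\in\C\setminus\R .
$$
Thus $\ell$ lies in a level curve of $P$, and there it is transverse to the real flow.

\begin{lem}\label{lem:limit}
Assume (A). Let $\ell$ be a closed transversal for $P$, and let $\phi_t$ be defined near $\ell$ for $0\leq t\leq1$. Then there are no integers $n_j\geq1$, holomorphic maps $\iota_j:U\to X$, and holomorphic symplectic maps $f_j$ from a fixed neighbourhood of $\ell$ to $U$, such that
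\begin{itemize}
\item[(1)] $\iota_j^*\omega$ is a nonzero constant multiple of $dx\wedge dy$, and $\iota_j\circ f_j=\gamma^{n_j}\circ\iota_j$;
\item[(2)] $f_j\to\phi_1$ uniformly;
\item[(3)] $\int_{f_j\circ\ell}y\,dx=\int_\ell y\,dx$.
\end{itemize}
\end{lem}

\begin{proof}
Suppose that such maps exist. We use McLean's method for deforming special Lagrangian submanifolds \cite{Mc}. Choose a smooth vector field $\nu$ along $\ell$ with $dP(\nu)=1$. The map
$$
\Psi_0(s,\theta,c)=\phi_s\big(\ell(\theta)+c\,\nu(\theta)\big)
$$
is a local diffeomorphism for $s$ in a neighbourhood of $[0,1]$ and $c$ in a small disc $\D$ about $0$. Let $\chi(s)$ be a cutoff function with small support, equal to $1$ near $s=1$, and put
$$
\Psi_j(s,\theta,c)=\Psi_0(s,\theta,c)+\chi(s)\,(f_j-\phi_1)\big(\Psi_0(s-1,\theta,c)\big).
$$
Then $\Psi_j\to\Psi_0$ smoothly, and $\Psi_j(s+1,\cdot)=f_j\circ\Psi_j(s,\cdot)$ for $s$ near $0$.

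The closed forms $\eta_j=\Psi_j^*(dx\wedge dy)$ therefore descend to $E\times\D$, where $E=(\R/\Z)\times S^1$, and they converge smoothly to $\eta_0$. By (3) and Stokes' theorem, $\int_{E\times0}\eta_j=0$. For the complex structure induced by $\Psi_0$, the form $\eta_0$ is holomorphic symplectic and $E=E\times0$ is an elliptic curve.

Fix $e_0\in E$. Let $\eta$ be a closed complex $2$-form of class $C^3$ on $E\times\overline\D$ with $\int_E\eta=0$, and let $w\in C^{1,1/2}(E,\D)$. Put
$$
\mathcal F(\eta,w)=\big((\id,w)^*\eta,\ w(e_0)\big).
$$
This is a $C^1$ map to the product of $\C$ with the space of complex $C^{0,1/2}$ two-forms of integral zero on $E$. Its derivative in $w$ at $(\eta_0,0)$ is $w\mapsto(d\beta_w,w(e_0))$. Here $\beta_w$ is the restriction to $E$ of the contraction of $\eta_0$ with the normal field $w$.

The correspondence $w\mapsto\beta_w$ is a real bundle isomorphism onto the $(1,0)$-forms of $E$. On these forms $d=\bar\partial$ maps onto the two-forms of integral zero. Its kernel is the line of holomorphic $1$-forms, whose nonzero elements vanish nowhere. So the derivative is an isomorphism.

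By the implicit function theorem, for large $j$ and small $c$ there are $w_{j,c}$ with $\mathcal F(\eta_j,w_{j,c})=(0,c)$. The derivative of $w_{j,c}$ in $c$ is invertible at every point of $E$, because this holds at $(\eta_0,0)$. Fix a large $j$ and put
$$
\Phi(s,\theta,c)=\iota_j\circ\Psi_j\big(s,\theta,w_{j,c}(s,\theta)\big),\qquad0\leq s\leq1 .
$$
By (1), $\Phi$ extends to all $s\in\R$, equivariantly for $\gamma^{n_j}$. This contradicts Lemma \ref{lem:family}.
\end{proof}

\subsection{Saddles and the density property}
For real analytic area preserving maps, the invariant cylinders behind the next proposition are those of Moser's normal form \cite{Mo}.

\begin{prop}\label{prop:saddle}
If (A) holds, then $\gamma$ has no saddle.
\end{prop}

\begin{proof}
After iteration we may assume that the saddle is a fixed point. Choose Darboux coordinates there in which $d\gamma=\mathrm{diag}(\lambda,\lambda^{-1})$ with $|\lambda|>1$. The maps $f_j(z)=j\gamma(z/j)$ converge on bounded sets to the time-one flow of $P=(\log\lambda)xy$. The loop $(e^{i\theta},e^{-i\theta})$ is a closed transversal for $P$. Condition (3) of Lemma \ref{lem:limit} holds because the $f_j$ are symplectic on a ball containing the loop. So that lemma gives a contradiction.
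\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dp}]
By Lemma \ref{lem:hodge}, $\cH(X)\neq0$. A Stein surface with the density property contains a domain biholomorphic to $\C^2$ \cite{Var}. Since $\cH(\C^2)=0$, this is impossible for $X$.

Suppose that an automorphism $\gamma$ of $(X,\omega)$ has a saddle $p$, which we may take to be fixed. The forms vanishing to order at least $k$ at $p$ make up a closed $\gamma^*$-invariant subspace of $\cH(X)$ of finite codimension. For large $k$ its orthogonal complement is nonzero, and so contains an eigenvector. Thus (A) holds, contrary to Proposition \ref{prop:saddle}.

Finally, choose $H\in\mathcal O(X)$ with $2$-jet $xy$ at some point, in Darboux coordinates. The time-one flow of $H$ has a saddle there. The volume density property and the Hamiltonian density property each imply that this flow is, near that point, a uniform limit of automorphisms of $(X,\omega)$ (see \cite{FK}). Since saddles persist under perturbation, neither property holds.
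\end{proof}

The same argument obstructs the approximation of general diffeomorphisms studied in \cite{DHKW}.

\begin{cor}\label{cor:entropy}
Let $M$ be a closed orientable surface of genus at least two which is a real analytic totally real submanifold of a Stein surface $X$. Then every holomorphic automorphism $\gamma$ of $X$ preserving $M$ has zero topological entropy on $M$. In particular, a diffeomorphism of $M$ with a transverse homoclinic point is not a $C^1$-limit of such automorphisms.
\end{cor}

\begin{proof}
Replacing $\gamma$ by $\gamma^2$, we may assume that $\gamma$ fixes $[M]$. By \eqref{eq:self} and Lemma \ref{lem:hodge} it preserves $\Omega=\Omega_{[M]}$. Let $Z$ be the zero set of $\Omega$. Then (A) holds on $(X\setminus Z,\Omega)$, so all saddles lie in $Z$.

If the entropy on $M$ were positive, there would be an ergodic measure of positive entropy. By Katok's theorem \cite{Ka} its support lies in the closure of the saddles, hence in $Z\cap M$. This set is a finite graph, and homeomorphisms of finite graphs have zero entropy, a contradiction. The last assertion holds because transverse homoclinic points persist and force positive entropy.
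\end{proof}

\subsection{Unipotent fixed points}
The next lemma is a form of Varchenko's construction of adapted coordinates \cite{Va}. We include a proof.

\begin{lem}\label{lem:newton}
Let $0\neq H\in\C[[x,y]]$ have order at least two and degenerate quadratic part. Then one of the following holds.
\begin{itemize}
\item[(a)] After a polynomial symplectic change of coordinates, there are positive integer weights $a,b$ for $x,y$ with the following property. The lowest weighted homogeneous part $P$ of $H$ has degree $d>a+b$, and all its irreducible factors have multiplicity at most $d/(a+b)$.
\item[(b)] $H=F^mG$, where $m\geq2$, $F$ has order one, and the restriction of $G$ to the formal curve $F=0$ has order less than $m$.
\end{itemize}
\end{lem}

\begin{proof}
For rational $k\geq1$, let $P_k$ be the lowest part of $H$ for the weights $(1,k)$. Let $h(k)$ be its degree divided by $1+k$. Call an irreducible factor of $P_k$ \emph{heavy} if its multiplicity exceeds $h(k)$. If $P_1$ has no heavy factor, then $H$ has order at least three and (a) holds. Otherwise a linear change makes $y$ a heavy factor of $P_1$.

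Suppose that $y$ is a heavy factor of $P_k$ of multiplicity $m$, and that $h(k)\geq1$. Then $m\geq2$, and $P_k$ contains a term $cx^jy^m$ with $j<m$. If $y^m$ divides $H$, then (b) holds. If not, let $k'=b/a>k$, in lowest terms, be the first value for which $P_{k'}$ contains a term of degree less than $m$ in $y$. Then
$$
P_{k'}=cx^jy^{m_0}\prod_i(y^a-c_ix^b)^{m_i},\qquad m_0+a\sum_im_i=m,\quad m_0<m,
$$
with distinct $c_i\neq0$. The number $h(k')=(j+k'm)/(1+k')$ exceeds each of $h(k)$, $j$ and $m/2$.

If $P_{k'}$ has no heavy factor, then (a) holds. A heavy factor can only be $y$, or $y-c_ix^{k'}$ with $a=1$. In the second case take it as the new coordinate $y$. Now repeat the argument with $k'$ in place of $k$.

The multiplicity $m$ drops at each step, unless $P_{k'}=cx^j(y-c_1x^{k'})^m$. So if the process is infinite, all late steps are of this kind and $k$ tends to infinity through integers. The coordinates $y$ then converge to a formal series $F$. In the coordinates $(x,F)$ we have $P_k=cx^jF^m$ for arbitrarily large $k$, which gives (b).
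\end{proof}

The following is an analogue of Cartan's uniqueness theorem.

\begin{prop}\label{prop:unip}
Assume (A). Suppose also that $X$ is a complexification of a closed surface $M$, and that $\gamma\in\Symp(X,M)$. If $\gamma$ has a fixed point in $M$ with unipotent differential, then $\gamma=\id$.
\end{prop}

\begin{proof}
Suppose that $\gamma\neq\id$. At a unipotent fixed point choose Darboux coordinates. The operator $\gamma^*$ is unipotent on each jet algebra, so $\log\gamma^*$ is a formal vector field. Its formal flow is polynomial in $t$ at each order and symplectic for integer $t$, hence symplectic for all $t$. Thus $\gamma^*=\exp V_H$ for a formal series $H$ as in Lemma \ref{lem:newton}.

\medskip
{\bf Step 1:} \emph{Alternative (a) does not occur.}

Suppose that (a) holds. Put $\delta_t(x,y)=(t^ax,t^by)$ and $e=d-a-b>0$. On the smooth curve $\Sigma=\{P=1\}$, the form $\sigma=(by\,dx-ax\,dy)/d$ satisfies $\sigma(V_P)=1$.

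Near an end of $\Sigma$, its points have the form $\delta_t(\zeta(v))$. Here $\zeta$ is a small disc which crosses a branch of $\{P=0\}$ transversally at $\zeta(0)\neq0$. If the branch has multiplicity $m$, then $|t|^d|v|^m$ is bounded above and below. Since $\sigma=t^{a+b}\zeta^*\sigma$, we get
$$
|\sigma|\leq C|v|^{-m(a+b)/d}|dv|\leq C|dv/v| .
$$
So $\sigma$ has at most simple poles on the smooth compactification of $\Sigma$.

If there is a pole, then $\sigma=c\,dz/z$ in a suitable coordinate, and a small circle $\ell$ has $\sigma(\ell')$ constant. If there is none, the real flow of $V_P$ on $\Sigma$ preserves the finite area $|\sigma|^2$, and only finitely many orbits run into punctures. So there is a recurrent orbit. Closing it up inside a flow box gives a loop $\ell$ with $\mathrm{Re}\,\sigma(\ell')>0$.

In both cases $\ell'=\sigma(\ell')V_P$, where $\sigma(\ell')$ lies in an open half-plane bounded by a line through $0$. Replacing $\ell$ by $\delta_t\circ\ell$ multiplies this coefficient by $t^{-e}$. So for a suitable $t\in\C^*$ we obtain a closed transversal for $P$.

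The derivation $V_H$ raises the weighted order by at least $e$, and its leading part is $V_P$. Hence, uniformly on bounded sets,
$$
\gamma_r:=\delta_r^{-1}\circ\gamma\circ\delta_r=\id+r^eV_P+O(r^{e+1})\qquad(r\to0).
$$
Fix a small $T>0$, and let $f_j$ be the $j$-th iterate of $\gamma_r$, where $r^e=T/j$. By the convergence of Euler's method, $f_j$ tends to the time-one flow of $TP$ near the transversal. Condition (3) of Lemma \ref{lem:limit} holds because $\gamma_r$ is symplectic on a large ball. This contradicts that lemma.

\medskip
{\bf Step 2:} \emph{A circle of fixed points.}

By Step 1, alternative (b) holds at every unipotent fixed point. For an irreducible curve of fixed points, define its \emph{multiplicity} to be one more than the generic order of vanishing of $\gamma-\id$ along it.

At a unipotent fixed point, the series for $\exp$ and $\log$ show that the components of $\gamma-\id$ generate the same ideal of $\C[[x,y]]$ as $H_x$ and $H_y$. If $H=\prod F_i^{m_i}$ is the decomposition into irreducible factors, the greatest common divisor of $H_x$ and $H_y$ is $\prod F_i^{m_i-1}$. So, up to units, the multiple factors of $H$ are the equations of the branches of fixed curves, and the two notions of multiplicity agree. Moreover, in (b) every factor other than $F$ has multiplicity less than $m$.

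In particular some fixed curve meets $M$, and only finitely many do. Let $m$ be the largest of their multiplicities, and let $Y$ be the union of those of multiplicity $m$. Each point of $Y\cap M$ is a non-isolated fixed point, hence unipotent. By (b) and the maximality of $m$, near this point $Y$ is the smooth curve $F=0$. Since $Y$ is $\tau$-invariant, $Y\cap M$ is a nonempty compact real analytic manifold of dimension one.

Take a component of $Y\cap M$. Choose real analytic Darboux coordinates $x\in\R/\Z$ and $y$ near it, in which it is given by $y=0$, and complexify them. At each of its points $H=y^mG$, and so
$$
\gamma(x,y)=\big(x+mq(x)y^{m-1}+O(y^m),\ y-q'(x)y^m+O(y^{m+1})\big),
$$
where $q(x)=G(x,0)$ as a formal series. This formula shows that $q$ is a real valued analytic function on $\R/\Z$. By (b), all its zeros have order less than $m$.

Put $P=q(x)y^m$ and $\delta_t(x,y)=(x,ty)$. Then
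$$
\delta_r^{-1}\circ\gamma\circ\delta_r=\id+r^{m-1}V_P+O(r^m)
$$
for $x$ near $\R/\Z$ and bounded $y$. The closed form $\gamma^*(y\,dx)-y\,dx$ vanishes on $y=0$, so it is exact. As in Step 1, Lemma \ref{lem:limit} gives a contradiction once we find a closed transversal for $P$ with $x$ near $\R/\Z$.

\medskip
{\bf Step 3:} \emph{A closed transversal for $P=q(x)y^m$.}

On $\Sigma=\{P=1\}$ the form $y\,dx$ takes the value $m$ on $V_P$. Using $\delta_t$ as before, it suffices to find a loop in $\Sigma$ on whose tangent vectors $y\,dx$ takes values in an open half-plane.

The zeros of $q$ cut $\R/\Z$ into arcs. Along a lift of an arc to $\Sigma$ the argument of $y\,dx$ is constant, because $y^m$ is real. If $q$ has no zeros, a lift of the circle is the required loop. Otherwise start moving along one lifted arc. Let $\vartheta$ denote the argument of $y\,dx$ on the tangent vector, relative to its initial value $\vartheta_0$. We continue the path indefinitely, keeping $|\vartheta|<\pi/2$.

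Suppose that the path approaches a zero $x_0$ of order $j<m$, with $|\vartheta|<\pi/2$. In a suitable real analytic coordinate $\xi$ centred at $x_0$, and with a constant $c\neq0$, we have
$$
\zeta:=e^{-i\vartheta_0}\int_{x_0}^xy\,dx=c\,\xi^{1-j/m}.
$$
Put $\beta=\pi(1-j/m)\in(0,\pi)$, and choose an integer $k\geq1$ with $|\pi-k\beta|\leq\beta/2<\pi/2$. At least one of the two numbers
$$
\vartheta'=\vartheta\pm(\pi-k\beta)
$$
lies in $(-\pi/2,\pi/2)$. Fix such a sign.

In the $\zeta$-plane, consider the broken line which arrives at $0$ in direction $\vartheta$ and leaves in direction $\vartheta'$. It is a graph over the real axis. Modify it near $0$ to a smooth graph, passing above $0$ if the sign is $+$ and below $0$ if it is $-$. Along this graph $\arg\zeta$ changes by $\mp k\beta$, so $\arg\xi$ changes by $\mp k\pi$. The corresponding path in $\Sigma$ thus turns around $x_0$ and leaves along a lift of one of the two adjacent real arcs. We have $\mathrm{Re}\,d\zeta>0$ throughout, that is, $|\vartheta|<\pi/2$.

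There are only finitely many oriented lifted arcs, so the path traverses one of them twice. The piece between these two passages is the required loop.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Let $\gamma\in\Symp(X,M)$. It preserves the orientation of $M$, so (A) holds by \eqref{eq:self} and Lemma \ref{lem:hodge}. Let $\lambda_1,\dots,\lambda_{2g}$ be the eigenvalues of $\gamma$ on $H_1(M;\C)$. Their product has modulus one. By recurrence of rotations of a torus, there is a $k\geq1$ with $|\arg\lambda_i^k|\leq\pi/4$ for all $i$. The Lefschetz number of $\gamma^k|_M$ is then
$$
2-\sum_i\lambda_i^k\leq2-\frac1{\sqrt2}\sum_i|\lambda_i|^k\leq2-\sqrt2\,g<0 .
$$

At a fixed point $p\in M$ we have $\det(I-d_p\gamma^k)=2-\mathrm{tr}\,d_p\gamma^k$. If this were positive at all fixed points, they would be isolated and of index one, and the Lefschetz number would be nonnegative. So some fixed point has trace at least two. By Proposition \ref{prop:saddle} the trace equals two, and by Proposition \ref{prop:unip} we get $\gamma^k=\id$.

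Thus every element of $\Symp(X,M)$ has finite order. By Serre's lemma, an orientation preserving diffeomorphism of finite order of $M$ which acts trivially on $H_1(M;\Z/3)$ is the identity (see \cite[Chapter 6]{FM}). Hence $\Symp(X,M)$ embeds in $GL_{2g}(\Z/3)$. In particular it is finite and acts faithfully on $H_1(M;\Z)$. By averaging, it preserves a conformal structure on $M$, and Hurwitz's theorem gives the bound $84(g-1)$. The last assertion follows because a finite group is closed under uniform limits. \qed

\subsection{Proof of Theorem \ref{thm:higher}}
Let $\Gamma=\Symp(X,M)$ and $n=\dim_\C X$. We use the notation of \S\ref{sub:ke}, with $\Omega=\omega^{n/2}$ and with $\tau$-invariant domains $D_k\supset M$. The measure $\mu$ may now be infinite.

\medskip
{\bf Step 1:} \emph{The $\Gamma$-orbit of any point near $M$ comes arbitrarily close to $M$.}

Fix a $\tau$-invariant Hermitian metric, so that the normal bundle of $M$ is $J(TM)$. For $\gamma\in\Gamma$ and $v\in TM$, the distance from $\gamma(\exp Jv)$ to $M$ is $|d\gamma(v)|+O(|v|^2)$. Every unit vector of $M$ is contracted by a factor less than $1/4$ by some Hamiltonian diffeomorphism. By the hypothesis and compactness, there are finitely many elements of $\Gamma$ such that each unit vector is contracted by a factor less than $1/3$ by one of them. So for every point close to $M$, one of these elements at least halves its distance to $M$. Iteration proves the claim.

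\medskip
{\bf Step 2:} \emph{The volume of $M$ with respect to $\kappa_k$ tends to zero.}

By Theorem \ref{thm:cy}, the $u_k$ decrease to a function $\psi$ which is plurisubharmonic or identically $-\infty$. If $\gamma\in\Gamma$ and $\gamma(D_k)\subset D_l$, the same theorem gives $u_l\circ\gamma\leq u_k$. Hence $\psi$ is $\Gamma$-invariant.

Suppose that $c=\max_M\psi>-\infty$. By Step 1 and upper semicontinuity, $\psi\leq c$ near $M$. So $\psi\equiv c$ near $M$ by the maximum principle. There the convergence is locally uniform by Dini's theorem, and $(i\partial\bar\partial u_k)^n\to0$ by the Chern--Levine--Nirenberg inequality. This contradicts \eqref{eq:ke}, since $u_k\geq c$. Thus $\psi\equiv-\infty$ on $M$.

By uniqueness $\tau^*\kappa_k=-\kappa_k$, so $M$ is Lagrangian for $\kappa_k$. An orthonormal frame of $TM$ is then a unitary frame of $TX$. By \eqref{eq:ke}, the induced volume form of $M$ is therefore $C_ne^{u_k/2}\omega_0^{n/2}$. Its integral tends to zero by monotone convergence.

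\medskip
{\bf Step 3:} \emph{The volume entropy is bounded.}

Let $h_k$ be the volume entropy of the metric induced by $\kappa_k$ on $M$. This is the exponential growth rate of an orbit of $\pi_1(M)$ in the universal cover. Since $\pi_1(M)$ injects in $\pi_1(D_k)$, the number $h_k$ is at most the growth rate of an orbit of $\pi_1(D_k)$ in the universal cover of $D_k$. By Bishop's volume comparison theorem, $h_k\leq C(n)$.

Gromov's inequality \cite{Gr} states that the simplicial volume of a closed Riemannian $n$-manifold with volume entropy $h$ is at most $C'(n)\,h^n$ times its volume. By Step 2, the simplicial volume of $M$ is zero. \qed

\section{Some examples}\label{sec:ex}
The first two examples give the positive half of the classification of closed surfaces.

\begin{exm}[The sphere]
Up to scaling and diffeomorphism, every symplectic sphere is the unit sphere, viewed as a coadjoint orbit of $SO(3)$. Its complexification is the affine quadric $z_1^2+z_2^2+z_3^2=1$, and approximation holds by \cite[Theorem 1.1]{DW}. Here $[M]\cdot[M]=-2$.
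\end{exm}

\begin{exm}[The torus]
Up to scaling and diffeomorphism, every symplectic two-torus is $(\R^2/\Z^2,dx\wedge dy)$. It has the Stein complexification $\C^2/\Z^2\cong(\C^*)^2$. The Hamiltonians $\cos2\pi(kx+ly+c)$, with $k,l\in\Z$ and $c\in\R$, have complete flows and span a dense subspace of $C^\infty(M)$. So approximation holds; see \cite{BT}. Here $[M]\cdot[M]=0$.
\end{exm}

\begin{exm}[Hyperbolic surfaces]
Let $M$ be a closed Riemann surface of genus $g\geq2$ with its hyperbolic area form. A thin metric neighbourhood $X$ of the diagonal in $M\times\overline M$ is a Stein complexification, and all conformal automorphisms of $M$ extend to elements of $\Symp(X,M)$. For a Hurwitz surface, such as the Klein quartic, the bound in Theorem \ref{thm:main} is attained.
\end{exm}

\begin{exm}[A K3 surface]
The equation $\sum_{j=1}^3(1-x_j^2)/(1+x_j^2)=0$ defines a surface of degree $(2,2,2)$ in $(\mathbb P^1)^3$. Its real locus is the genus three surface $\sum\cos\theta_j=0$ in the three-torus. A generic small real perturbation is a K3 surface $X$, which complexifies a symplectic surface $M$ of genus three. The three projections $X\to(\mathbb P^1)^2$ are double covers. Their deck involutions reverse $\omega$ and generate an infinite group. So $\Symp(X,M)$ is infinite, and Theorem \ref{thm:main} needs the Stein condition.
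\end{exm}

\begin{exm}[A Milnor fibre]
The affine surface $x^2+y^3+z^7=1$ is simply connected and has an indefinite intersection form. By Theorem \ref{thm:dp}, no Stein surface homeomorphic to it has the density property or the volume density property.
\end{exm}

\end{document}
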